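\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Definiteness in Linear Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we determine how far the fluctuations of an environment can go in selecting the outcome of a unitary measurement. Consider any two-valued device whose mean response $f$ to an observable $A$ is monotone. We show that the weight left in superpositions of pointer positions, averaged over the phase conjugate to $A$, is at least the Gini mean difference of $f(A)$. The bound is attained for every state, and only by devices in which the environment acts as a random threshold. For an object of $M$ aligned spins the Born rule then holds exactly, while the weight of superpositions takes its least possible value, of order $M^{-1/2}$. A symmetry breaking magnet reaches this optimum up to exponentially small errors. Dreyer's proposal that outcomes are amplified fluctuations thus becomes a theorem for objects with a classical property, and we find the exact amount by which it fails for other objects.
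\end{abstract}

\section{Introduction}

A magnet cooled through its critical point picks a direction, and the choice is made by whatever small field the surroundings supply. It is tempting to think that a measuring device picks its outcome in the same way. Dreyer \cite{dreyer1,dreyer2} has built a proposal for the measurement problem on this thought. He calls a property of a large quantum system classical if it sits at a quadratic minimum of the free energy. He argues that the transition in which such a property appears magnifies the fluctuations of the environment. Superpositions of pointer positions should then be improbable, and our ignorance of the fluctuations should produce the Born rule. The argument does not say how improbable the superpositions are. It also cannot hold in general: a device that reliably distinguishes two states is driven into a superposition by their sum, for nearly every state of the environment \cite{bg,gruebl}.

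Between the proposal and the objection lies a quantitative question. Given the object and the statistics that the device is to produce, how definite can the environment make the outcome? Let the object have squared amplitudes $b_a$ on the eigenspaces of the measured observable, and let $f(a)$ be the mean response of a two-valued device. For monotone $f$ we show that the least possible weight of superpositions, in a sense defined below, is exactly
\begin{equation}\label{eq:G}
G=\sum_{a,a'}b_a\,b_{a'}\,|f(a)-f(a')| .
\end{equation}
Nothing is assumed about the size of the apparatus, its dynamics, or the form of its fluctuations.

The argument has three steps. In the first step (section \ref{sec:one}) we prove that (\ref{eq:G}) is the minimum and find all devices that reach it. In the second step (section \ref{sec:two}) we turn to large objects. We express the minimum through their rigidity and show that the Born rule can then be combined with nearly definite outcomes. For aligned spins we also show that the optimal device does not depend on how definiteness is measured. In the third step (section \ref{sec:three}) we build that device from a symmetry breaking magnet. Section \ref{sec:concl} compares the results with earlier work and says what remains open.

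\section{First step: Superpositions}\label{sec:one}

We use unitary evolution only, and we do not interpret squared amplitudes as probabilities.

\begin{defn}
A \emph{device} consists of states $\chi_\lambda$ of the apparatus and its environment, unitaries $U_\lambda$ acting on these together with the object, and orthogonal pointer projections $\Pi_i$ that sum to the identity. The label $\lambda$ is random, with a distribution that does not depend on the state $\psi$ of the object. The \emph{weight} of pointer position $i$ is
\begin{equation}
p_{\lambda,i}(\psi)=\|\Pi_iU_\lambda(\psi\otimes\chi_\lambda)\|^2=\bra{\psi}E_{\lambda,i}\ket{\psi}.
\end{equation}
\end{defn}

The operators $E_{\lambda,i}$ act on the object, are positive, and sum to the identity. The squared distance from the final state to the nearest pointer subspace is $\delta=1-\max_ip_{\lambda,i}$. We mostly work with
\begin{equation}
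s=1-\sum_ip_{\lambda,i}^2,\qquad \delta\le s\le2\delta .
\end{equation}
For a two-valued device we write $E_\lambda$ and $p_\lambda$ for the position $+$, so that $s=2p_\lambda(1-p_\lambda)$.

Let $A$ be an observable of the object and write
\begin{equation}
\psi=\sum_a\sqrt{b_a}\,\ket{a},\qquad \psi_t=e^{-itA}\psi .
\end{equation}
The \emph{branches} $\ket a$ are finitely many unit eigenvectors of $A$ with distinct eigenvalues $a$, and $b_a>0$. The parameter $t$ may be an uncontrolled time or an angle of rotation.

\begin{defn}
The \emph{indefiniteness} $S(\psi)$ of a device is the average of $s$, for the input $\psi_t$, over $\lambda$ and over all real $t$. The \emph{response} of a two-valued device is $f(a)=\EE\,\bra aE_\lambda\ket a$.
\end{defn}

The fraction of runs that end at squared distance more than $\epsilon$ from every pointer subspace is at most $S/\epsilon$. When $S$ is small, therefore, the initial state of the environment almost always decides the outcome. On the usual probabilistic reading, $S$ is the chance that two runs with identical initial states disagree.

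A \emph{threshold projection} is the projection onto the span of the branches with $a\ge x$, for some $x$. We include the zero projection and the identity.

\begin{thm}\label{thm:main}
Every two-valued device with nondecreasing response $f$ satisfies
\begin{equation}
S(\psi)\ge G .
\end{equation}
Equality holds if and only if, for almost every $\lambda$, the compression of $E_\lambda$ to the span of the branches is a threshold projection. For every nondecreasing $f$ with values in $[0,1]$, the \emph{threshold device}
\begin{equation}
E_\lambda=\mathbf 1[f(A)>\lambda],\qquad\lambda\text{ uniform in }[0,1],
\end{equation}
has response $f$ and attains equality for all $\psi$ at once.
\end{thm}

\begin{proof}
Fix $\lambda$. Let $E$ be the compression of $E_\lambda$ to the span of the branches and put $e_a=\bra aE\ket a$. Decompose $\rho_t=\ket{\psi_t}\bra{\psi_t}$ by frequency:
\begin{equation}
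\rho_t=\sum_\omega e^{-i\omega t}X_\omega,\qquad
X_\omega=\sum_{a-a'=\omega}\sqrt{b_ab_{a'}}\,\ket a\bra{a'},\qquad X_{-\omega}=X_\omega^\dagger .
\end{equation}
Since $\rho_t$ has rank one, $p(1-p)=\Tr[\rho_t(1-E)\rho_tE]$. The average over $t$ of this quantity is $\sum_\omega T_\omega$, where
\begin{equation}
T_\omega=\Tr[X_\omega^\dagger(1-E)X_\omega E]=\big\|(1-E)^{1/2}X_\omega E^{1/2}\big\|_2^2\ge0 .
\end{equation}
The terms of $T_\omega$ and $T_{-\omega}$ that are quadratic in $E$ agree, by cyclicity of the trace. The operators $X_\omega X_\omega^\dagger$ and $X_\omega^\dagger X_\omega$ are diagonal, because $\omega$ and either of $a,a'$ determine the other. Hence
\begin{equation}\label{eq:comm}
T_{-\omega}-T_\omega=\Tr\big(E\,[X_\omega,X_\omega^\dagger]\big)=\sum_{a-a'=\omega}b_ab_{a'}(e_a-e_{a'}).
\end{equation}
We use (\ref{eq:comm}) to eliminate the negative frequencies and then average over $\lambda$. For an arbitrary device this gives the identity
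\begin{equation}\label{eq:identity}
S=2\sum_{a>a'}b_ab_{a'}\big(f(a)-f(a')\big)+\EE\Big[2T_0+4\sum_{\omega>0}T_\omega\Big].
\end{equation}
For nondecreasing $f$ the first term is $G$. This proves the inequality.

Equality means that almost surely $T_\omega=0$ for all $\omega\ge0$. Equivalently,
\begin{equation}
X_\omega\operatorname{ran}E\subset\ker(1-E)\qquad(\omega\ge0).
\end{equation}
Now $\ker(1-E)\subset\operatorname{ran}E$ and $X_0$ is invertible. Counting dimensions shows that the two subspaces coincide, so $E$ is a projection. Its range is invariant under $Z=\sum_{\omega>0}X_\omega$. In the ordered basis of branches, $Z$ is strictly triangular and has no zero entry next to the diagonal. It is therefore similar to a single nilpotent Jordan block. Its invariant subspaces are the kernels of its powers, and these are the ranges of the threshold projections. Conversely, each such range is invariant under every $X_\omega$ with $\omega\ge0$, which gives equality.

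Finally, the threshold device is realized by flipping a pointer qubit when $f(A)>\lambda$. Its response is $f$, and its operators are threshold projections for every $\psi$.
\end{proof}

The inequality extends to countably many branches by truncating $\psi$. If every $E_\lambda$ commutes with $A$, it reduces to the elementary fact that two events of probabilities $f(a)$ and $f(a')$ differ with probability at least $|f(a)-f(a')|$. The content of the theorem is that interference between the branches does not help. This is so although only one phase is averaged and the frequencies $a-a'$ may be highly degenerate.

\begin{example}
For two branches, $G=2b_0b_1(f(1)-f(0))$. A perfectly reliable device thus has $S\ge2b_0b_1$, which is the value for an ideal measurement with no fluctuations at all. This is the objection of \cite{bg,gruebl}.
\end{example}

\begin{example}
The average over $t$ cannot be dropped. Take $A=\sigma_z$ and $E_\lambda=\frac12(1+\frac12\sigma_z\pm\frac{\sqrt3}2\sigma_x)$, with equally likely signs. A spin along $x$ gives $s=1/8$, while $G=1/4$ and $S=5/16$. If the distribution of $E_\lambda$ is invariant under conjugation by $e^{itA}$, however, the average over $t$ changes nothing and the bound holds for each single input. A symmetry of this kind is assumed in \cite{dreyer2}.
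\end{example}

\section{Second step: Classical objects}\label{sec:two}

Let $\Var f(A)$ be the variance of $f(a)$ under the weights $b_a$. Since $0\le f\le1$,
\begin{equation}
2\Var f(A)\le G\le\sqrt{2\Var f(A)} .
\end{equation}
Along a sequence of objects, the environment can therefore make the outcome definite if and only if $\Var f(A)\to0$. This does not force the outcome to be predictable. The mean of $f(A)$ can have any value in $[0,1]$.

Dreyer's classical properties provide such objects. He requires a free energy $F(\theta)=F(\theta_0)+c(\theta-\theta_0)^2$. For finely spaced eigenvalues and weights $b_a\propto e^{-\beta F(a)}$, this has the following consequence, which we take as our definition.

\begin{defn}
A sequence of objects has the \emph{classical property} $\theta_0$, with rigidity $c\to\infty$, if $\sqrt{2\beta c}\,(A-\theta_0)$ has bounded second moment and tends in distribution to a standard normal variable.
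\end{defn}

\begin{cor}
For such objects let $f$ be nondecreasing, Lipschitz, and differentiable at $\theta_0$. The least indefiniteness of a device with response $f$ is
\begin{equation}
\big(f'(\theta_0)+o(1)\big)\sqrt{\frac{2}{\pi\beta c}} .
\end{equation}
\end{cor}

\begin{proof}
The variable $\sqrt{2\beta c}\,(f(A)-f(\theta_0))$ has bounded second moment and tends in distribution to $f'(\theta_0)$ times a standard normal variable. The mean distance between two independent standard normal variables is $2/\sqrt\pi$. Now apply theorem \ref{thm:main}.
\end{proof}

We come to the Born rule. Let the object consist of $M$ systems in the same state $\xi\in\C^d$, and put $q_i=|\xi_i|^2$. For $d=2$ these are the symmetry broken ground states of a Heisenberg ferromagnet. A \emph{Born device} has $d$ pointer positions and satisfies $\EE\,p_{\lambda,i}(\xi^{\otimes M})=q_i$ for all $\xi$. We write $S(q)$ for the average of $s$ over $\lambda$ and over independent uniform phases of the $\xi_i$. Define
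\begin{equation}
\Delta(q)=\frac1{2M}\,\EE\sum_{i=1}^d|K_i-K_i'|,
\end{equation}
where $K$ and $K'$ are independent multinomial vectors with parameters $M$ and $q$.

\begin{thm}\label{thm:born}
Every Born device has $S(q)\ge\Delta(q)$ for all $q$. There is one Born device with $S(q)\le2\Delta(q)$ for all $q$, and for $d=2$ it has $S(q)=\Delta(q)$.
\end{thm}

\begin{proof}
The branches are the symmetric states $\ket k$ with occupation numbers $k=(k_1,\dots,k_d)$, and $b_k(q)$ is the multinomial distribution. Put $f_i(k)=\EE\bra kE_{\lambda,i}\ket k$. Averaging the Born rule over the phases gives $\sum_kf_i(k)b_k(q)=q_i$. The functions $b_k$ are linearly independent, so $f_i(k)=k_i/M$.

The calculation leading to (\ref{eq:comm}) holds unchanged with vector frequencies $\omega=k-k'$. For position $i$ we bound $\sum_\omega T_\omega$ from below by $\sum_{\omega_i>0}(T_{-\omega}-T_\omega)$. The mean of $p_{\lambda,i}(1-p_{\lambda,i})$ is then at least $\EE|K_i-K_i'|/2M$. Summing over $i$ gives the lower bound.

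For the upper bound we use the standard method of exponential clocks \cite{bns}. Let $\lambda=(\tau_1,\dots,\tau_d)$ consist of independent exponential variables of mean one. On occupation numbers $k$, the device moves the pointer to the $i$ that minimizes $\tau_i/k_i$. This happens for a fraction $k_i/M$ of all $\lambda$, so we have a Born device. For $x=k/M$ and $y=k'/M$ with $x_i,y_i>0$, both $k$ and $k'$ lead to $i$ with probability
\begin{equation}
\Big(\sum_j\max\{x_j/x_i,\,y_j/y_i\}\Big)^{-1}\ge\frac{\min\{x_i,y_i\}}{\sum_j\max\{x_j,y_j\}} .
\end{equation}
With $u=\frac12\sum_j|x_j-y_j|$, they lead to the same position with probability at least $(1-u)/(1+u)\ge1-2u$. Averaging with the weights $b_kb_{k'}$ gives $S\le2\Delta$. For $d=2$ the rule compares $k_1/M$ with the uniform variable $\tau_1/(\tau_1+\tau_2)$. This is the threshold device, and $S=G=\Delta$.
\end{proof}

The Cauchy--Schwarz inequality and the central limit theorem give
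\begin{equation}
\Delta(q)\le\sqrt{\frac{d-1}{2M}},\qquad
\Delta(q)\sim\sum_i\sqrt{\frac{q_i(1-q_i)}{\pi M}}\quad(M\to\infty).
\end{equation}
So $M\gg d$ suffices for nearly definite outcomes with Born weights. For equal $q_i$ it is also necessary, since the terms with $\{K_i,K_i'\}=\{0,1\}$ alone give $\Delta\ge16^{-M/d}$.

For the rest of the article $d=2$. We write $q=q_1$ and $n=M+1$, and $k$ is the number of up spins. The average over all directions of $\xi$ is the average over the phase and over $q\in[0,1]$. We denote the averages of $S$ and $\Delta$ by $\bar S$ and $\bar\Delta$. By dominated convergence,
\begin{equation}
\bar\Delta\sim\frac{\sqrt\pi}{4\sqrt M}.
\end{equation}
For $0\le r\le n$ let $P_r$ be the projection onto $k\ge r$. Its weight is the binomial tail $F_r(q)=\sum_{k\ge r}b_k(q)$. For $1\le r\le M$ this is the distribution function of $V_r$, the $r$th smallest of $M$ independent uniform variables. The density $g_r(x)\propto x^{r-1}(1-x)^{n-r-1}$ of $V_r$ satisfies
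\begin{equation}\label{eq:beta}
\big(x(1-x)g_r\big)'=(r-nx)\,g_r .
\end{equation}

In \cite{dreyer2} the probability of an outcome is obtained by counting states of the environment, and not by averaging weights. Since
\begin{equation}\label{eq:count}
\big|\mathbf 1[p>\tfrac12]-p\big|\le2p(1-p),
\end{equation}
the threshold device also obeys the Born rule in the counting sense, with an error of at most $\Delta(q)$. The lower bound survives this change of definition, and it survives small violations of the Born rule.

\begin{prop}\label{prop:robust}
Consider any two-valued device. If $\EE\,p_\lambda$ differs from $q$ by at most $\eta$ for all $\xi$, then $\bar S\ge\bar\Delta\,(1-8\eta/\pi)$. If instead the fraction of $\lambda$ with $p_\lambda>\frac12$ differs from $q$ by at most $\eta$ for all $\xi$, then
\begin{equation}
\bar S\ge\bar\Delta\,\Big(1-\frac8\pi\big(\eta+\sqrt{\bar\Delta}\,\big)\Big).
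\end{equation}
\end{prop}

\begin{proof}
The first term in (\ref{eq:identity}) is linear in $f$ and equals $2F_r(1-F_r)$ for $f=\mathbf 1[k\ge r]$. Hence
\begin{equation}
\bar S\ge\sum_k(C_k-C_{k+1})f(k),\qquad C_r=2\int_0^1F_r(1-F_r)\,dq .
\end{equation}
Two integrations by parts and (\ref{eq:beta}) give $C_r=\frac4n\int x(1-x)g_r^2\,dx$ for $1\le r\le M$. By the duplication formula, and up to positive factors that depend only on $M$,
\begin{align}
C_r&\propto\frac{\Gamma(r+\frac12)\,\Gamma(n-r+\frac12)}{\Gamma(r)\,\Gamma(n-r)},\\
C_k-C_{k+1}&\propto(2k-M)\,\frac{\Gamma(k+\frac12)\,\Gamma(M-k+\frac12)}{k!\,(M-k)!}\propto\int_0^1b_k\,w\,dq,
\end{align}
where $w(q)=(2q-1)/\sqrt{q(1-q)}$. The first line also holds for $r=0$ and $r=n$, where both sides vanish. Let $\bar p(q)=\sum_kf(k)b_k(q)$ be the mean weight. We have found that $\bar S\ge\kappa\int\bar p\,w\,dq$ for a constant $\kappa>0$. The threshold Born device gives equality and $\int qw\,dq=\pi/4$, so $\kappa=4\bar\Delta/\pi$. Since $\int|w|\,dq=2$, the first claim follows.

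In the second case (\ref{eq:count}) gives $|\bar p-q|\le\eta+S(q)$. Now $0\le S\le\frac12$, and $|w|$ is symmetric and increases towards the ends of the interval. Therefore
\begin{equation}
\int_0^1S\,|w|\,dq\le\int_0^{\bar S}|w|\,dq\le2\sqrt{\bar S}.
\end{equation}
It follows that $\bar S\ge\bar\Delta\,(1-\frac8\pi(\eta+\sqrt{\bar S}))$. We may assume $\bar S\le\bar\Delta$, and the claim follows.
\end{proof}

One might suspect that the threshold device is optimal only because $s$ is quadratic in $p$. After averaging over directions it is optimal for every concave measure of indefiniteness.

\begin{thm}\label{thm:convex}
Let the object be $M$ spins aligned in a uniformly random direction, and let $f(k)$ be nondecreasing. Among all two-valued devices with response $f$, the threshold device maximizes the mean of $\Phi(p_\lambda)$ for every continuous convex $\Phi$ on $[0,1]$.
\end{thm}

In particular it minimizes the mean squared distance to a pointer subspace and the mean entropy of the pointer weights. The proof needs two lemmas. We write $\langle\cdot\rangle$ for the average over directions, $p_B$ for the expectation of an operator $B$ in $\xi^{\otimes M}$, and
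\begin{equation}
D_r=\int_0^1\Phi(F_r(q))\,dq .
\end{equation}
The first lemma is a case of a theorem of Abreu \cite{abreu}, which builds on \cite{ls,depalma}. We include a proof along the same lines.

\begin{lem}\label{lem:abreu}
Every projection $P$ of rank $n-r$ on the symmetric subspace satisfies $\langle\Phi(p_P)\rangle\le D_r$.
\end{lem}

\begin{proof}
For an operator $B$ on the symmetric subspace of $m$ spins, let $\mathcal C(B)$ be the compression of $B\otimes1$ to the symmetric subspace of $m+1$ spins. The map $\mathcal C$ is positive and unital. It preserves expectations in aligned states and multiplies traces by $(m+2)/(m+1)$. Call $B$ \emph{passive} if it is diagonal, with entries $B_j$ that do not increase with the number $j$ of down spins. Then $\mathcal C(B)$ is passive too, with entries $((m+1-j)B_j+jB_{j-1})/(m+1)$.

The image of a projection of rank $l$ lies between $0$ and $1$ and has trace $l+l/(m+1)$. The image of the passive projection of rank $l$ has spectrum $(1,\dots,1,l/(m+1),0,\dots)$, which majorizes every such spectrum. Write $B\ge0$ as a positive combination of nested projections. Sums of largest eigenvalues are subadditive, so we obtain the majorization $\mathcal C(B)\prec\mathcal C(B^\downarrow)$, where $B^\downarrow$ is the passive operator with the spectrum of $B$. Among passive operators $\mathcal C$ preserves majorization, because
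\begin{equation}
(m+1)\sum_{j<l}\mathcal C(B)_j=(m+2-l)\sum_{j<l}B_j+l\sum_{j<l-1}B_j .
\end{equation}
By induction $\mathcal C^L(P)\prec\mathcal C^L(P_r)$ for all $L$.

The aligned states average to the normalized identity on the symmetric subspace. With $\operatorname{tr}$ the normalized trace, Jensen's inequality and the majorization give
\begin{equation}
\langle\Phi(p_P)\rangle\le\operatorname{tr}\Phi(\mathcal C^L(P))\le\operatorname{tr}\Phi(\mathcal C^L(P_r)).
\end{equation}
The eigenvalue of $\mathcal C^L(P_r)$ for $k$ up spins is the probability that $M$ spins, drawn without replacement, include at least $r$ up spins. It differs from $F_r(k/(M+L))$ by at most $M^2/(M+L)$. The right hand side thus tends to $D_r$ as $L\to\infty$.
\end{proof}

\begin{lem}\label{lem:convex}
The sequence $D_0,\dots,D_n$ is convex.
\end{lem}

\begin{proof}
For affine $\Phi$ the sequence is affine in $r$. By uniform approximation it therefore suffices to treat $\Phi(p)=(p-v)_+$ with $0<v<1$. Let $Q_r$ be the quantile function of $V_r$, with $Q_0=0$ and $Q_n=1$, and put
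\begin{equation}
J_r(v)=rv-n\int_0^vQ_r(v')\,dv' .
\end{equation}
Then $D_r=\int_v^1(1-Q_r)=(1-v)(1-r/n)-J_r(v)/n$. We must show that $J_r(v)$ is concave in $r$. We have $J_0=J_n=0$ and $J_r(0)=J_r(1)=0$. For $1\le r\le M$, equation (\ref{eq:beta}) gives
\begin{equation}
J_r=Q_r(1-Q_r)\,g_r(Q_r)>0,\qquad Q_r'=Q_r(1-Q_r)/J_r .
\end{equation}

We first show that, for $1\le r\le M$, the ratio $R_r=Q_r/J_r$ is nondecreasing in $r$. Its reciprocal is the density of $Y_r=-\log(1-V_r)$ at the $v$-quantile. The $Y_r$ are order statistics of exponential variables. So $Y_r$ has a log-concave density $\varphi$, and $Y_{r+1}$ is distributed as $Y_r+W$ with $W$ independent. Let $H$ be the distribution function of $Y_r$. The function $I=\varphi\circ H^{-1}$, extended continuously to $[0,1]$, is concave, and Jensen's inequality gives
\begin{equation}
\EE\,\varphi(y-W)\le I\big(\EE\,H(y-W)\big).
\end{equation}
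At every quantile the density of $Y_{r+1}$ is thus at most that of $Y_r$. This is the dispersive ordering of \cite{lt}. By the symmetry between $V_r$ and $1-V_{n-r}$, the ratio $\tilde R_r=(1-Q_r)/J_r$ is nonincreasing in $r$.

Fix $1\le r\le M$ and write $\pm$ for the indices $r\pm1$. For $M=1$ there is nothing to prove, so let $M\ge2$. Suppose that $2J_r-J_--J_+$ has a negative minimum at some $v\in(0,1)$. At that point
\begin{equation}\label{eq:min}
2J_r<J_-+J_+,\qquad 2Q_r=Q_-+Q_+,\qquad 2Q_r'\le Q_-'+Q_+' .
\end{equation}
The first two relations imply
\begin{equation}\label{eq:strict}
2Q_r'>\frac{(Q_-+Q_+)(2-Q_--Q_+)}{J_-+J_+}.
\end{equation}
For $1<r<M$ we use $Q_\pm'=J_\pm R_\pm\tilde R_\pm$ to write the right hand side as
\begin{equation}
Q_-'+Q_+'-\frac{J_-J_+}{J_-+J_+}\,(R_+-R_-)(\tilde R_+-\tilde R_-)\ \ge\ Q_-'+Q_+' .
\end{equation}
For $r=1$ it equals $Q_+(2-Q_+)/J_+\ge Q_+'$, while $Q_-'=0$. The case $r=M$ is symmetric. In each case (\ref{eq:strict}) contradicts the last relation in (\ref{eq:min}).
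\end{proof}

\begin{proof}[Proof of theorem \ref{thm:convex}]
Let $Y=\sum_k(D_k-D_{k+1})\ket k\bra k$. By lemma \ref{lem:convex} its entries do not increase with $k$. A projection $P$ of rank $n-r$ therefore has $\Tr(YP)\ge\Tr(YP_r)=D_r-D_n$. Together with lemma \ref{lem:abreu} this shows that
\begin{equation}
\langle\Phi(p_E)\rangle\le D_n+\Tr(YE)
\end{equation}
for every projection $E$, with equality for $E=P_r$. The left hand side is convex in $E$, and every $0\le E\le1$ is a convex combination of projections. So the inequality holds for the compression of every $E_\lambda$. The mean of the right hand side depends only on $f$, and the threshold device attains it.
\end{proof}

\section{Third step: Amplification}\label{sec:three}

Theorem \ref{thm:main} tells us what an optimal device has to do. It has to subtract a fluctuation from the signal and amplify the sign of the difference. We now check that a symmetry breaking transition does this, and that it leaves the pointer in a rigid state.

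The object is again $M$ aligned spins, and $K$ counts the up spins. The environment contains a register with states $\ket r$, $r=1,\dots,M$, which runs through them cyclically. The measurement starts at an unknown point of the cycle, so $\lambda=r$ is uniform. The reflection $r\mapsto M+1-r$ preserves the time averaged density matrix of the register but permutes its individual states. The register is thus symmetric only on average, as in \cite{dreyer1}. Object and register together produce the field
\begin{equation}
h=\frac1M\Big[\Big(K-\frac M2\Big)-\Big(r-\frac{M+1}2\Big)\Big].
\end{equation}
It never vanishes, and it is positive exactly when $K\ge r$.

The pointer is a magnet of $N$ spins, with $N$ odd. Let $m\in[-1,1]$ be its magnetization along $z$ and let $\Pi_+$ be the projection onto $m>0$. Initially all its spins point along $x$. Fix a coupling $\gamma>1$, and let $m_*$ be the positive solution of $m=\tanh\gamma m$.

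In each time step the environment supplies $N$ fresh spins along $x$. They are rotated about $y$, under the control of $m$ and $h$, until each has $\langle\sigma_z\rangle=\tanh(\gamma m+h)$. They are then exchanged with the spins of the magnet, and the old spins are left in the environment. The field acts in the first step only. In later steps $h$ is replaced by zero. The whole evolution is unitary, and it commutes with the simultaneous reflection of all spins and of the register.

\begin{thm}\label{thm:magnet}
Fix $M$, $\gamma$ and $0<\epsilon<\min\{m_*,1-m_*\}$. There are $L$, $C$ and $\alpha>0$, independent of $N$, with the following properties.
\begin{enumerate}
\item For given values of $K$ and $r$, the subspace $|m-m_*\operatorname{sign}h|\le\epsilon$ has weight at least $1-Ce^{-\alpha N}$ after $L$ steps. Each further step lowers this bound by at most $2e^{-\alpha N}$.
\item After $L$ steps $\|E_r-P_r\|\le Ce^{-\alpha N}$. Uniformly in $\xi$, therefore,
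\begin{equation}
\EE\,p_r=q+O(e^{-\alpha N}),\qquad S(q)=\Delta(q)+O(e^{-\alpha N}).
\end{equation}
\item The stationary free energy of the magnet in zero field has quadratic minima at $\pm m_*$, with a rigidity proportional to $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Every operation is controlled by $z$ components, and discarded spins are never touched again. Different histories of the magnet therefore lead to orthogonal states. Their weights are those of a Markov chain in which, given $m_t$, the next $N$ spins are independent with mean $\tanh(\gamma m_t+h)$. This is the parallel dynamics of \cite{little}.

Put $x_0=0$, $x_1=\tanh h$ and $x_{t+1}=\tanh\gamma x_t$ for $t\ge1$. Then $x_t\to m_*\operatorname{sign}h$. There are finitely many values of $h$, so one $L$ makes $|x_L-m_*\operatorname{sign}h|\le\epsilon/2$ for all of them. Choose $\zeta>0$ with $\zeta\sum_{j=0}^L\gamma^j\le\epsilon/2$. By Hoeffding's inequality, each of $m_0,\dots,m_L$ lies within $\zeta$ of its conditional mean, except on histories of total weight at most $2(L+1)e^{-N\zeta^2/2}$. The maps have Lipschitz constant $\gamma$, so $|m_L-x_L|\le\epsilon/2$ on all other histories. Moreover, $m\mapsto\tanh\gamma m$ sends $[m_*-\epsilon,m_*+\epsilon]$ and its mirror image into their interiors. A second use of Hoeffding's inequality bounds the weight that leaves in a further step. This proves the first claim.

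The evolution conserves $K$ and depends on the object only through $K$. So $E_r$ is a function of $K$, and the first claim gives the bound on $\|E_r-P_r\|$. The operators $P_r$ with uniform $r$ form the threshold Born device. This proves the second claim.

In zero field the transition weight between two spin configurations is $e^{N\gamma mm'}/(2\cosh\gamma m)^N$. The weights $\cosh^N\gamma m$ on configurations thus satisfy detailed balance. By Stirling's formula the stationary weight of $m$ is $e^{-\beta F(m)}$, where, to leading order in $N$ and up to a constant,
\begin{equation}
\beta F(m)=N\Big[\int_0^m\operatorname{artanh}x\,dx-\log\cosh\gamma m\Big].
\end{equation}
At $\pm m_*$ the first derivative vanishes, and
\begin{equation}
\beta F''(\pm m_*)=N\,\frac{1-\gamma^2(1-m_*^2)^2}{1-m_*^2}.
\end{equation}
This is positive, because the slope $\gamma(1-m_*^2)$ of $\tanh\gamma m$ at $m_*$ is less than one.
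\end{proof}

The same construction approximates any nondecreasing response. One takes $h=f(A)-\lambda$, with $\lambda$ on a fine grid that avoids the values of $f$.

\section{Discussion}\label{sec:concl}

We have found the exact extent to which environmental fluctuations can select an outcome. The mechanism proposed in \cite{dreyer1} exists within linear quantum mechanics, it yields the Born rule for aligned spins, and no other mechanism does better. Its success is governed by the object. A larger magnet makes the record more stable, but no apparatus brings the weight of superpositions below $G$. This weight falls as the inverse square root of the rigidity of the object, and for a reliable measurement of a single spin it is not reduced at all. Our results therefore do not solve the measurement problem for a single microscopic system.

The closest earlier results are the impossibility theorems of Bassi and Ghirardi \cite{bg} and Gr\"ubl \cite{gruebl}, which concern a reliable device and two branches. Mertens et al.\ \cite{mertens} exclude the Born rule for linear collapse dynamics. Selection by a small perturbation was studied by Landsman and Reuvers \cite{lr}, and a magnet serves as the pointer in \cite{abn}. The decomposition of a measurement into randomly chosen ones underlies the theory of intrinsic randomness \cite{dlp,ssa,curran}. There the decomposition is adapted to a known input state, and exact solutions have been found in special cases. To our knowledge, none of these works contains the minimum (\ref{eq:G}), the classification of its minimizers, or the optimality for all convex functions.

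Random thresholds are an old idea. They appear in the hidden variable models of Bell \cite{bell} and Aerts \cite{aerts}, where the threshold is compared with the state itself. That comparison is not a linear operation, and theorem \ref{thm:born} gives the price of imitating it with one. For classical samples, $S$ is the failure probability of a replicable algorithm. Random thresholds and the order $M^{-1/2}$ are well known in that subject \cite{ilps,hopkins,aamand}. What we add is the exact optimum over all quantum devices. The frequency decomposition in our proof is standard in the theory of equilibration \cite{sf}, where the bounds weaken when frequencies are degenerate. The cancellation (\ref{eq:comm}), which is insensitive to degeneracy, is modelled on the commutator of density modes in bosonization \cite{ml}.

Three questions remain open. For more than two outcomes we have determined the optimum only up to a factor of two. For a response that is not monotone, (\ref{eq:identity}) gives a lower bound but need not give the minimum. Finally, our magnet is a driven system with long range couplings, and we have not constructed an optimal device with a local, time independent Hamiltonian.

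\begin{thebibliography}{99}
\bibitem{dreyer1} O.~Dreyer, Classicality in quantum mechanics, contribution to DICE 2006, arXiv preprint (November 2006).
\bibitem{dreyer2} O.~Dreyer, Emergent probabilities in quantum mechanics, arXiv:quant-ph/0603202.
\bibitem{bg} A.~Bassi and G.~C.~Ghirardi, Phys. Lett. A \textbf{275}, 373 (2000), arXiv:quant-ph/0009020.
\bibitem{gruebl} G.~Gr\"ubl, Phys. Lett. A \textbf{316}, 153 (2003).
\bibitem{bns} N.~Buchbinder, J.~Naor and R.~Schwartz, Simplex partitioning via exponential clocks and the multiway cut problem, Proc. STOC (2013).
\bibitem{abreu} L.~D.~Abreu, Isospectral majorization and isoperimetric inequalities for coherent states on the Bloch sphere, arXiv:2608.12248.
\bibitem{ls} E.~H.~Lieb and J.~P.~Solovej, Acta Math. \textbf{212}, 379 (2014).
\bibitem{depalma} G.~De Palma, Lett. Math. Phys. \textbf{108}, 97 (2018).
\bibitem{lt} T.~Lewis and J.~W.~Thompson, J. Appl. Probab. \textbf{18}, 76 (1981).
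\bibitem{little} W.~A.~Little, Math. Biosci. \textbf{19}, 101 (1974).
\bibitem{mertens} L.~Mertens, M.~Wesseling, N.~Vercauteren, A.~Corrales-Salazar and J.~van Wezel, The inconsistency of linear dynamics and Born's rule, arXiv:2106.10136.
\bibitem{lr} N.~P.~Landsman and R.~Reuvers, A flea on Schr\"odinger's cat, arXiv:1210.2353.
\bibitem{abn} A.~E.~Allahverdyan, R.~Balian and T.~M.~Nieuwenhuizen, Phys. Rep. \textbf{525}, 1 (2013).
\bibitem{dlp} G.~M.~D'Ariano, P.~Lo Presti and P.~Perinotti, Classical randomness in quantum measurements, arXiv:quant-ph/0408115.
\bibitem{ssa} G.~Senno, T.~Strohm and A.~Ac\'in, Quantifying the intrinsic randomness of quantum measurements, arXiv:2211.03581.
\bibitem{curran} F.~Curran, M.~Moradi, G.~Senno, M.~Stobinska and A.~Ac\'in, Maximal intrinsic randomness of noisy quantum measurements, arXiv:2506.22294.
\bibitem{bell} J.~S.~Bell, Rev. Mod. Phys. \textbf{38}, 447 (1966).
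\bibitem{aerts} D.~Aerts, J. Math. Phys. \textbf{27}, 202 (1986).
\bibitem{ilps} R.~Impagliazzo, R.~Lei, T.~Pitassi and J.~Sorrell, Reproducibility in learning, Proc. STOC (2022).
\bibitem{hopkins} M.~Hopkins, R.~Impagliazzo, D.~Kane, S.~Liu and C.~Ye, Replicability in high dimensional statistics, arXiv:2406.02628.
\bibitem{aamand} A.~Aamand, M.~Aliakbarpour, J.~Y.~Chen, S.~Narayanan and S.~Silwal, On the structure of replicable hypothesis testers, arXiv:2507.02842.
\bibitem{sf} A.~J.~Short and T.~C.~Farrelly, New J. Phys. \textbf{14}, 013063 (2012).
\bibitem{ml} D.~C.~Mattis and E.~H.~Lieb, J. Math. Phys. \textbf{6}, 304 (1965).
\end{thebibliography}

\end{document}
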